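\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\trc}{\mathrm{tr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ui}{U_{\rm iso}}
\begin{document}

\title{Generic Anisotropic Inflation: \\ Cosmic hair from inhomogeneous initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the inflaton has a potential $V\propto e^{\lambda\phi}$ and a gauge kinetic function $f\propto e^{\rho\phi}$, isotropic power-law inflation can be a saddle, and nearby homogeneous universes then flow to anisotropic inflation. We determine the fate of this saddle in the full field equations, with no symmetry. For $4<\lambda^2+2\rho\lambda<6-\lambda^2$, we prove that every small perturbation of isotropic inflation on a three-torus is future geodesically complete. For an open and dense set of perturbations, all observers see anisotropic inflation at late times, except those who end at one of finitely many points of future infinity. These points are the zeros of the asymptotic electric flux density, and there inflation stays isotropic. The same dichotomy between observers holds for large data of long wavelength. Thus, in this model, the cosmic no-hair conjecture fails generically, even near the isotropic solution.
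\end{abstract}

\section{Introduction}

Wald proved that a positive cosmological constant isotropizes expanding homogeneous universes under broad conditions~\cite{Wald}. The cosmic no-hair conjecture asserts that any inflation does the same. For an exponential potential, the conjecture has rigorous support that needs no symmetry. Ringstr\"om proved the nonlinear stability of isotropic power-law inflation~\cite{Ringstrom}, and Luo and Isenberg added a Maxwell field with constant coupling~\cite{Luo}.

Watanabe, Kanno and Soda found that a coupling between the inflaton and the gauge field changes this picture~\cite{WKS}. For exponential couplings, there is an exact anisotropic solution which is an attractor~\cite{KSW,Soda}. The isotropic solution becomes a saddle, and Soda interprets the flow from one to the other as spontaneous breaking of rotational symmetry~\cite{Soda}. The evidence given there is a linear analysis and a numerical phase portrait for axisymmetric Bianchi I metrics. Hervik, Mota and Thorsrud extended it to axisymmetric metrics of types II and III and to Kantowski--Sachs metrics~\cite{HMT}. The linear perturbation theory is reviewed in~\cite{review}.

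Homogeneous models cannot decide whether this symmetry breaking is generic. An inhomogeneous electric field may have zeros which no small perturbation removes. Around such a zero the field points in every direction. The time at which anisotropy develops diverges as one approaches the zero, so spatial derivatives grow without bound. The solution is never close to a single homogeneous one, and a stability theorem for the anisotropic solution, even a nonlinear one, does not cover it.

In this paper, we solve this problem when the horizon shrinks, in comoving coordinates, faster than the instability grows. We prove that every observer sees one of the two power-law solutions at late times. The choice is made by a vector field at future infinity, and for generic data near the isotropic solution this field has only finitely many zeros. The zeros are permanent isotropic cores inside an anisotropic universe. They resemble the inflating defects of Linde and Vilenkin~\cite{Linde}, although the potential here has no maximum.

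The guiding picture is the separate universe approximation~\cite{SB,TU}, which we justify here for infinite time. We borrow the hyperbolic formulation of Fournodavlos and Smulevici~\cite{FS}, the method of monotone functions~\cite{HU}, and the covering argument behind Fenichel's uniformity lemma~\cite{Fenichel}. The interpolation between sharp low-order estimates and crude high-order ones follows Rodnianski and Speck~\cite{RS}.

Section 2 introduces the model and states the results. Section 3 treats the homogeneous flow and its response to small errors. In section 4, we prove global existence. In section 5, we find which observers see hair, and in section 6 we show that hair is generic. Section 7 concludes.

\section{Power-law Solutions and Inhomogeneous Initial Data}

In units $M_p=1$, the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac12R-\frac12(\partial\phi)^2-V-\frac14f^2F_{\mu\nu}F^{\mu\nu}\right],\qquad V=V_0e^{\lambda\phi},\quad f=f_0e^{\rho\phi},
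\end{equation}
with $V_0,f_0,\lambda>0$. We define
\begin{equation}
p=\frac2{\lambda^2},\quad p_\perp=\frac12+\frac\rho\lambda,\quad I=1-\frac p{p_\perp},\quad p_\parallel=p_\perp-I,\quad \kappa=p-1,\quad \mu=2(p_\perp-p).
\end{equation}
The isotropic solution has scale factor $t^p$. The anisotropic solution of~\cite{KSW,Soda} has scale factor $t^{p_\parallel}$ along the electric field and $t^{p_\perp}$ across it. We always assume $\kappa>0$ and $\mu>0$, that is, $\lambda^2<2$ and $\lambda^2+2\rho\lambda>4$. Then $0<I<1$ and $p<p_\parallel<p_\perp$.

On the isotropic solution, the comoving horizon shrinks as $t^{-\kappa}$, and a small electric field grows in Hubble units as $t^\mu$. The condition $\mu<\kappa$ reads
\begin{equation}
\lambda^2+2\rho\lambda<6-\lambda^2 .
\end{equation}
For $\lambda\ll1$, this is approximately $I<1/3$, so it includes the regime $I\ll1$ of weak hair.

\subsection{Field equations}

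We write $g=-dt^2+h$ on $[1,T)\times\mathbb T^3$, where $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. Let $e_a=e_a^i\partial_i$ be an $h$-orthonormal frame, parallel along $e_0=\partial_t$. Let $\nabla$ be the connection of $h$ and $K=\frac12\partial_th$. We set
\[
\Gamma_{abc}=h(\nabla_{e_a}e_b,e_c),\qquad \psi_a=e_a\phi,\qquad E_a=fF_{a0},\qquad B_a=\tfrac12f\epsilon_{abc}F_{bc}.
\]
In frame components, the evolution equations are $\dot e_a^i=-K_{ab}e_b^i$ and
\begin{equation}
\begin{aligned}
\dot K_{ab}&=-(\trc K)K_{ab}-{}^{(3)}\!R_{ab}+\psi_a\psi_b+\big(V+\tfrac12E^2+\tfrac12B^2\big)\delta_{ab}-E_aE_b-B_aB_b,\\
\ddot\phi&=-(\trc K)\dot\phi+\nabla_a\psi_a-\lambda V+\rho(E^2-B^2),\\
\dot E&=(K-\trc K-\rho\dot\phi)E+{\rm curl}\,B+\rho\,\psi\times B,\\
\dot\Gamma_{abc}&=-K_{ad}\Gamma_{dbc}+\nabla_bK_{ac}-\nabla_cK_{ab},\\
\dot\psi_a&=-K_{ab}\psi_b+e_a\dot\phi,\\
\dot B&=(K-\trc K+\rho\dot\phi)B-{\rm curl}\,E+\rho\,\psi\times E .
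\end{aligned}\label{evol}
\end{equation}
The constraints are ${\rm div}(fE)={\rm div}(B/f)=0$ and
\begin{align}
\mathcal H&\equiv{}^{(3)}\!R+(\trc K)^2-|K|^2-\dot\phi^2-\psi^2-2V-E^2-B^2=0,\label{ham}\\
\mathcal P_a&\equiv\nabla_bK_{ab}-\nabla_a\trc K-\dot\phi\,\psi_a-fE_bF_{ba}=0.\label{mom}
\end{align}

Let a prime denote the derivative with respect to $\tau=\log t$. We use the dimensionless variables
\[
U=(k,\Pi,u,\cE)=(tK,\,t\dot\phi,\,t^2V,\,tE),\qquad W=(t\Gamma,\,t\psi,\,tB),\qquad \se_a^i=te_a^i,\qquad \theta=\trc k .
\]
Writing $*$ for a bilinear expression with constant coefficients, we obtain
\begin{equation}
\begin{aligned}
U'&=\Phi(U)+\cR,& \cR&=\se*\partial W+W*W,\\
W'&=A(U)W+\se*\partial U,\qquad& \se'&=(1-k)\se .
\end{aligned}\label{split}
\end{equation}
The matrix $A$ is affine in $U$. The homogeneous flow $U'=\Phi(U)$ is
\begin{equation}
\begin{aligned}
k'&=(1-\theta)k+\big(u+\tfrac12|\cE|^2\big)\mathbf 1-\cE\otimes\cE,\qquad& u'&=(2+\lambda\Pi)u,\\
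\Pi'&=(1-\theta)\Pi-\lambda u+\rho|\cE|^2,& \cE'&=L\cE,
\end{aligned}\label{ode}
\end{equation}
where $L=(1-\theta-\rho\Pi)\mathbf 1+k$. The Hamiltonian constraint takes the form
\begin{equation}
\mathcal C(U)\equiv\theta^2-|k|^2-\Pi^2-2u-|\cE|^2=\se*\partial W+W*W.\label{C}
\end{equation}
The two power-law solutions are fixed points of (\ref{ode}) with $\Pi=-2/\lambda$. With $\gamma$ the value of $\theta-1$ at the fixed point and $n$ any unit vector, they are
\[
\begin{array}{llll}
\Ui:&k=p\mathbf 1,&u=\gamma p,&\cE=0,\\[2pt]
U_n:&k=p_\perp\mathbf 1-I\,n\otimes n,&u=\frac12\gamma(p_\perp+p_\parallel),&\cE=\sqrt{\gamma I}\,n .
\end{array}
\]
In both cases $\gamma>2$.

For energy estimates we need a symmetric hyperbolic form. Following~\cite{FS}, we add $\frac12\delta_{ab}\mathcal H$ to $\dot K_{ab}$ and $\delta_{ac}\mathcal P_b-\delta_{ab}\mathcal P_c$ to $\dot\Gamma_{abc}$. Let $v_b=\Gamma_{cbc}$, and let $\simeq$ mean equality up to undifferentiated terms. Since ${}^{(3)}\!R_{ab}\simeq e_c\Gamma_{(ab)c}-e_{(a}v_{b)}$ and ${}^{(3)}\!R\simeq-2e_cv_c$, the modified equations give
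\[
K_{ab}\dot K_{ab}+\tfrac12\Gamma_{abc}\dot\Gamma_{abc}\simeq e_c\big(-K_{ab}\Gamma_{abc}+K_{cb}v_b-(\trc K)v_c\big).
\]
The right side is a total derivative, so the principal part is symmetric. The pairs $(\dot\phi,\psi)$ and $(E,B)$ already have symmetric principal parts. Hence $Y=(U,W,\se)$ obeys
\begin{equation}
Y'=\mathsf A^a\se_a^i\partial_iY+q(Y).\label{sym}
\end{equation}
Here $q$ is a quadratic polynomial, and the $\mathsf A^a$ are constant matrices, symmetric for a fixed inner product, which do not act on $u$ or $\se$.

We use the standard theory of such systems~\cite{Taylor}. A smooth solution exists locally, is unique, depends continuously on the data, and continues as long as its $C^1$ norm is bounded.

If the data satisfy the constraints, the solution of (\ref{sym}) solves the field equations throughout its existence. Indeed, suppose that it does so up to a time $\tau_1\ge0$ in its interval of existence. At $\tau_1$ the constraints hold by continuity, and the frame is invertible because it obeys a linear equation. Local existence for the Einstein equations with these sources~\cite{CB} gives a development beyond $\tau_1$. In Gaussian coordinates this development solves (\ref{sym}), so it agrees with our solution. Thus we may use both (\ref{split}) and (\ref{sym}).

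\subsection{Initial data and results}

We consider smooth solutions of the constraints at $t=1$ with $e_a=\ve\bar e_a$ and
\begin{equation}
|U|\le M,\qquad u,\ \theta,\ \det\bar e\ \ge\frac1M,\qquad \big\|(U,\bar e,B/\ve)\big\|_{C^{N+1}}\le M_1 .\label{data}
\end{equation}
The wavelength is thus of order $1/\ve$ in Hubble units. The shear, the electric field, and the variation of all components of $U$ across space need not be small.

We allow the data to depend smoothly on a parameter $c\in\mathbb T^3$. The symbol $\partial$ and all norms then refer to $(x,c)\in\mathbb T^6$. The equations contain no $c$-derivatives, and a single datum is a constant family.

An observer is a future inextendible causal curve. We say that it \emph{sees} a fixed point $U_*$ if $U\to U_*$ along it, while $W$ and $\se_a^i\partial_i(U,W)$ tend to zero. The frame components of $t^2\,{\rm Riem}$ then tend to those of the corresponding exact solution. The scalar $f^2F_{\mu\nu}F^{\mu\nu}/V$ tends to $0$ for $\Ui$ and to $-4I/(p_\perp+p_\parallel)$ for $U_n$, so the distinction does not depend on the slicing.

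Finally, we introduce the electric flux density
\[
D^i=\ve^2\sqrt{\det h}\;f\,e_a^iE_a ,
\]
and we call its initial value $D_0$.

\begin{theorem}
Assume either {\rm(H1)} $\mu<\kappa$, or {\rm(H2)} $|E|\ge1/M$ on the initial slice. There is $\sigma>0$ with the following property. For every $M$ there is an $N$, and for every $M_1$ there are $\ve_0,C>0$, such that all data obeying (\ref{data}) with $\ve\le\ve_0$ satisfy:
\begin{enumerate}
\item[(i)] The future development is $[1,\infty)\times\mathbb T^3$. It is future causally geodesically complete, and
\begin{equation}
|W|+|\se_a^i\partial_i(U,W)|\le C\ve\,t^{-\sigma}.\label{decay}
\end{equation}
\item[(ii)] $D$ converges uniformly to a continuous, weakly divergence-free field $Q$, and $|Q-D_0|\le C\ve$.
\item[(iii)] Every observer tends to a point $x\in\mathbb T^3$. It sees an anisotropic solution $U_n$ if $Q(x)\ne0$, and it sees $\Ui$ if $Q(x)=0$.
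\item[(iv)] Under {\rm(H1)}, the set $Z=\{Q=0\}$ is the zero set of a $C^1$ field $G$ with $\|G-D_0\|_{C^1}\le C\ve$, and $G$ depends continuously in $C^1$ on the data. Under {\rm(H2)}, $Z$ is empty.
\end{enumerate}
\end{theorem}

Case (H2) is the easier one, because no observer lingers near the saddle. We include it since it allows every $\mu>0$. Our main result rests on case (H1).

\begin{theorem}
Let $0<\mu<\kappa$, and let $d_{\rm iso}$ be the datum of isotropic inflation on a flat three-torus of any size. Consider the space of smooth solutions of the constraints with $F=dA$ globally, in the $C^\infty$ topology. Then $d_{\rm iso}$ has a neighborhood $\mathcal U$ such that:
\begin{enumerate}
\item[(i)] Every datum in $\mathcal U$ has a future causally geodesically complete development, to which Theorem 1 applies from a later slice on.
\item[(ii)] For an open and dense subset of $\mathcal U$, the set $Z$ consists of a finite, even number of points. Every observer who does not end at one of them sees anisotropic inflation.
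\item[(iii)] Every neighborhood of $d_{\rm iso}$ contains an open set on which $Z$ is empty, and an open set on which $Z$ has at least eight points.
\end{enumerate}
\end{theorem}

\section{The Homogeneous Flow and Its Perturbations}

For $\cE\neq0$, let $n=\cE/|\cE|$. We put
\[
w=\tfrac12|\cE|^2,\qquad X=(k,\Pi),\qquad \mathbf a=(\mathbf 1,-\lambda),\qquad \mathbf b=(\mathbf 1-2n\otimes n,\,2\rho),
\]
and we use the Lorentzian form $\langle X,\tilde X\rangle=\trc k\,\trc\tilde k-k\cdot\tilde k-\Pi\tilde\Pi$. Then (\ref{ode}) becomes
\begin{equation}
\begin{aligned}
X'&=(1-\theta)X+u\,\mathbf a+w\,\mathbf b,& n'&=kn-k(n,n)\,n,\\
(\log u)'&=2(1-\theta)+\langle\mathbf a,X\rangle,\qquad&(\log w)'&=2(1-\theta)+\langle\mathbf b,X\rangle .
\end{aligned}\label{Xeq}
\end{equation}
Since $\mathcal C=\langle X,X\rangle-2(u+w)$, we also have $\mathcal C'=2(1-\theta)\mathcal C$.

\subsection{Fixed points}

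We need the spectrum of the Jacobian $d\Phi$ in all eleven directions, including those off the constraint surface. At either fixed point, $-1$ is an eigenvalue with eigenvector $(k,\Pi,2u,\cE)$, which comes from time translation. The equation for $\mathcal C$ shows that $-2\gamma$ is another.

At $\Ui$, the field $\cE$ decouples, with $L=\mu\mathbf 1$. The components of $X$ modulo $\mathbf a$ have eigenvalue $-\gamma$. The last two eigenvalues are $-1$ and $-2\gamma$.

At $U_n$, we decompose perturbations under rotations about $n$, and let $A$ label the two transverse directions.
\begin{itemize}
\item The trace-free part of $k_{AB}$ has eigenvalue $-\gamma$.
\item Each pair $(k_{nA},\cE_A)$ has the matrix $\left(\begin{smallmatrix}-\gamma&-\sqrt{\gamma I}\\ \sqrt{\gamma I}&I\end{smallmatrix}\right)$, with eigenvalues $0$ and $I-\gamma<0$.
\item In the axisymmetric sector, $X$ modulo $\mathbf a,\mathbf b$ has eigenvalue $-\gamma$.
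\end{itemize}
There remains the subspace $X=\xi_1\mathbf a+\xi_2\mathbf b$, on which $\theta=3\xi_1+\xi_2$ and
\[
\begin{aligned}
\xi_1'&=(1-\theta)\xi_1+u,\qquad&(\log u)'&=2-\lambda^2\xi_1+2\rho\lambda\xi_2,\\
\xi_2'&=(1-\theta)\xi_2+w,&(\log w)'&=2+(2\rho\lambda-4)\xi_1-4(1+\rho^2)\xi_2 .
\end{aligned}
\]
The Jacobian has trace $-3\gamma-1$ and determinant $4uw(\lambda^2+2\rho\lambda)>0$. Two of its eigenvalues are $-1$ and $-2\gamma$. The other two have sum $-\gamma$ and positive product, so their real parts are negative.

Hence the sphere $\{U_n\}$ is a normally attracting manifold of fixed points. We use a standard consequence. If $|U'-\Phi(U)|$ decays exponentially and $U$ has a limit point on this sphere, then $U$ converges to a point of the sphere. Indeed, in tubular coordinates the transverse component decays exponentially, and the tangential velocity is bounded by that component plus the error.

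We also need the other matrices in (\ref{split}). Let $k={\rm diag}(p_1,p_2,p_3)$ at a fixed point. The matrix $A$ is block triangular, since only $B$ is sourced by the other components of $W$. Its eigenvalues are $1-p_a$ for $\psi$ and $1+p_a-\theta-2\rho/\lambda$ for $B$. For $\Gamma$, we use the equivalent variables $h([e_a,e_b],e_c)$ with $a\ne b$. Differentiating the commutator gives the eigenvalues $1-p_a-p_b+p_c$. Since $p<p_\parallel<p_\perp$, all eigenvalues of $A$ and of $1-k$ are at most $-\kappa$. Finally, $L$ has eigenvalues $0,I,I$ at $U_n$.

\subsection{A monotone function}

Let $\mathcal O=\{u>0,\ \theta>0\}$.

\begin{lemma}
A trajectory of (\ref{ode}) starting in $\mathcal O\cap\{\mathcal C=0\}$ stays there for all $\tau\ge0$. It converges to some $U_n$ if $\cE\ne0$ initially, and to $\Ui$ if $\cE=0$.
\end{lemma}

\noindent{\it Proof.} The sign of $u$ is preserved, and $\theta^2\ge2u$ by the constraint. So $X$ stays in the forward cone.

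Suppose $\cE\ne0$. Let $X_*(n),u_*,w_*$ be the values at $U_n$, where $n$ is the instantaneous direction of $\cE$, and let $m=u_*+w_*$. By (\ref{Xeq}),
\[
\gamma X_*=u_*\mathbf a+w_*\mathbf b,\qquad\langle\mathbf a,X_*\rangle=\langle\mathbf b,X_*\rangle=2\gamma,\qquad\langle X_*,X_*\rangle=2m .
\]
Put $\ell=\langle X_*,X\rangle>0$ and $\mathcal L=u^{u_*/m}w^{w_*/m}/\ell^2$. We find
\[
\ell'=(1-\theta)\ell+2\gamma(u+w)+2I|n'|^2,
\]
where the last term comes from the rotation of $X_*$.

Let $X^\perp$ be the part of $X$ orthogonal to $X_*$, and write $\|X^\perp\|^2=-\langle X^\perp,X^\perp\rangle\geq0$. The constraint gives $\ell^2-4m(u+w)=2m\|X^\perp\|^2$. The components $k_{nA}$ contribute $2|n'|^2$ to $\|X^\perp\|^2$. Therefore
\[
(\log\mathcal L)'=\frac{2\gamma\|X^\perp\|^2-4I|n'|^2}{\ell}\ \ge\ \frac{2(\gamma-I)}{\ell}\|X^\perp\|^2 .
\]

The variables $\hat U=(k/\theta,\Pi/\theta,u/\theta^2,\cE/\theta)$ are bounded by the constraint. They obey an autonomous system in the time $d\hat\tau=\theta\,d\tau$, and $\mathcal L$ depends only on them. Because $X_*$ is timelike, $\ell/\theta$ has a positive lower bound. Since $\mathcal L$ does not decrease, $\hat u$ and $\hat w=w/\theta^2$ stay away from zero.

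By LaSalle's invariance principle, $X^\perp\equiv0$ on the limit set of $\hat U$. There $n'=0$, and the equation for $X$ forces $u/w=u_*/w_*$. So $\hat U$ approaches the sphere $\{\hat U_n\}$. Next,
\[
\frac{d\theta}{d\hat\tau}=1-(1-3\hat u-\hat w)\,\theta ,
\]
and the bracket tends to $1/(\gamma+1)$. Thus $\theta\to\gamma+1$ and $\tau\to\infty$. Hence $U$ approaches the sphere $\{U_n\}$, and so converges to a point of it.

If $\cE=0$, the same argument applies with $X_*=p\,\mathbf a$, $w_*=0$, and no rotation term. \hfill$\Box$

\subsection{Approximate trajectories}

The next lemma is uniform in the time spent near the saddle, which is essential below.

\begin{lemma}
Let $\mathcal N\subset\mathcal O$ be compact. Let $J(U)$ be a continuous matrix function whose eigenvalues at $\Ui$ and at all $U_n$ have real part less than $\beta$. Then there are $\eta,C>0$ and a compact $\mathcal K\subset\mathcal O$ with the following property. Every curve $U(\tau)$ with
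\[
U(0)\in\mathcal N,\qquad|U'-\Phi(U)|+|\mathcal C(U)|\le\eta
\]
stays in $\mathcal K$, and every solution of $z'=J(U(\tau))z$ obeys $|z(\tau)|\le Ce^{\beta(\tau-s)}|z(s)|$ for $s\le\tau$.

If $\cE\ne0$ on $\mathcal N$, the eigenvalue condition is needed only at the $U_n$. For curves which also obey $|\cE|\le\eta$, it is needed only at $\Ui$.
\end{lemma}

\noindent{\it Proof.} Enlarge $\mathcal N$ so that the fixed points lie in its interior. Take $U_0\in\mathcal N\cap\{\mathcal C=0\}$. By Lemma 1, its exact trajectory converges to a fixed point. So there is a time $T_0\ge1$ at which the trajectory is in the interior of $\mathcal N$, and the propagator of $J$ over $[0,T_0]$ has norm less than $e^{\beta T_0}$.

By Gr\"onwall's inequality, both properties persist, with the same $T_0$, for curves that start in a small neighborhood of $U_0$ and have a small enough error. Such curves stay close to the exact trajectory on $[0,T_0]$. Finitely many of these neighborhoods cover $\mathcal N\cap\{\mathcal C=0\}$. They therefore cover $\mathcal N\cap\{|\mathcal C|\le\eta\}$ when $\eta$ is small.

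Any admissible curve now splits into consecutive pieces of bounded length. Each complete piece ends in $\mathcal N$ and obeys the bound with constant one. We multiply these bounds, and absorb the incomplete pieces at the two ends of $[s,\tau]$ into $C$.

For the first variant, enlarge $\mathcal N$ only near the sphere $\{U_n\}$. For the second, cover only $\mathcal N\cap\{\mathcal C=0,\ \cE=0\}$. \hfill$\Box$

\section{Inhomogeneous Inflation: Global existence and decay of gradients}

Let $\mu_0=\mu$ under (H1) and $\mu_0=0$ under (H2). We fix
\[
\delta=\frac{\kappa-\mu_0}{10},\qquad\nu=\mu_0+2\delta,\qquad\sigma=\kappa-\delta-\nu=7\delta .
\]
Each spatial derivative will cost a factor $e^{\nu\tau}$, while the frame will decay as $e^{-(\nu+\sigma)\tau}$.

Let $\mathcal N$ be the set of values of $U$ allowed by (\ref{data}), with $|\cE|\ge1/M$ under (H2). By section 3.1, Lemma 2 applies to the following matrices and rates:
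\begin{equation}
\begin{array}{c|cccc}
J&d\Phi&A\ \text{and}\ 1-k&-L&-L\ \text{when}\ |\cE|\le\eta\\\hline
\beta&\nu-\delta&-\nu-\sigma&\delta&\delta-\mu
\end{array}\label{rates}
\end{equation}
The last column is used only under (H1). We take common $\eta$ and $\mathcal K$, which depend only on $M$ and the couplings.

Put $\hat\se=e^{\nu\tau}\se$. Suppose that on $[0,T)$
\begin{equation}
\begin{gathered}
|\cR|+|\mathcal C(U)|\le\eta,\qquad|W|+|\hat\se|\le1,\\
|\partial U|\le\Lambda e^{(\nu-\delta)\tau},\qquad|\partial W|+|\partial\hat\se|\le e^{(\nu-\delta)\tau}.
\end{gathered}\label{boot}
\end{equation}
The constant $\Lambda$ is chosen below. Initially $\|(W,\se)\|_{C^N}\le C\ve$, so (\ref{boot}) holds strictly at $\tau=0$ when $\Lambda$ is large and $\ve$ is small. We show that all four bounds improve. Constants $C$ may depend on $M,M_1,N,\Lambda$, but not on $\ve$ or $T$.

\medskip\noindent{\it Step 1: pointwise decay.} We apply Lemma 2 at each spatial point. It gives $U\in\mathcal K$ and $|\se|\le C\ve e^{-(\nu+\sigma)\tau}$. The source in the equation for $W$ is then at most $C\ve e^{-(\sigma+\delta)\tau}$. Duhamel's formula and (\ref{rates}) yield
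\begin{equation}
|W|+|\hat\se|\le C\ve e^{-\sigma\tau}.\label{low}
\end{equation}

\medskip\noindent{\it Step 2: high derivatives.} The vector $\hat Y=(U,W,\hat\se)$ obeys
\[
\hat Y'=e^{-\nu\tau}\mathsf A^a\hat\se^i_a\partial_i\hat Y+\hat q(\hat Y),
\]
with $\hat q$ quadratic. Let $C_0$ bound $|d\hat q|$ on $\mathcal K\times\{|W|+|\hat\se|\le1\}$. It is independent of $N$, $M_1$ and $\Lambda$. We choose $N>4$ so that
\[
N\nu\ge C_0,\qquad\frac2{N-4}\le\min\Big(\frac14,\ \frac\delta{\sigma+4\nu}\Big).
\]
Let $H_j^2=\sum_{|\alpha|=j}\|\partial^\alpha\hat Y\|_{L^2}^2$. We differentiate the equation $N$ times and integrate by parts. Moser's product inequality~\cite{Taylor} gives
\[
H_N'\le C_0H_N+Ce^{-\nu\tau}\|\partial\hat Y\|_\infty H_N+C\|\partial\hat Y\|_\infty H_{N-1}.
\]
The first term comes from $d\hat q\,\partial^\alpha\hat Y$. The second comes from the principal part and its commutators. The third comes from the terms of $\hat q$ in which both factors are differentiated.

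We have $H_{N-1}\le CH_N^{1-1/N}$, because $\hat Y$ is bounded. By (\ref{boot}), the quantity $\mathsf E=e^{-N\nu\tau}H_N$ therefore satisfies
\[
\mathsf E'\le(C_0-N\nu)\mathsf E+Ce^{-\delta\tau}(\mathsf E+1).
\]
It is bounded, and so $\|\hat Y\|_{H^N}\le Ce^{N\nu\tau}$.

\medskip\noindent{\it Step 3: interpolation.} On $\mathbb T^6$ we have $H^N\subset C^{N-4}$. Hence
\[
\|\partial^jv\|_\infty\le C\|v\|_\infty^{1-\vartheta}\|v\|_{H^N}^\vartheta,\qquad\vartheta=\frac j{N-4}.
\]
We apply this to $v=(W,\hat\se)$. The resulting growth rate is $-\sigma(1-\vartheta)+N\nu\vartheta=j\nu-\sigma+\vartheta(\sigma+4\nu)$. By the choice of $N$,
\begin{equation}
|\partial^j(W,\hat\se)|\le C\ve^{3/4}e^{(j\nu-\sigma+\delta)\tau},\qquad j\le2.\label{mid}
\end{equation}
Both $\cR$ and $\mathcal C(U)$ are quadratic in these quantities, by (\ref{split}) and (\ref{C}). Since $\sigma\ge2\delta$,
\begin{equation}
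|\partial^j\cR|+|\partial^j\mathcal C(U)|\le C\ve e^{(j\nu-\sigma)\tau},\qquad j\le1.\label{rem}
\end{equation}

\medskip\noindent{\it Step 4: the gradient of $U$.} We have $(\partial U)'=d\Phi(U)\,\partial U+\partial\cR$. By (\ref{rates}), (\ref{rem}) and $\sigma>\delta$,
\[
|\partial U|\le(C_1+C\ve)\,e^{(\nu-\delta)\tau},
\]
where $C_1$ depends on $M$ and $M_1$ but not on $\Lambda$.

\medskip
We take $\Lambda=2C_1$ and then $\ve_0$ small. The last estimate, together with (\ref{low})--(\ref{rem}), strictly improves (\ref{boot}). The continuation criterion shows that the solution exists, and obeys these bounds, for all $\tau\ge0$. In particular, (\ref{decay}) holds.

\section{Cosmic Hair and the Asymptotic Electric Flux}

\subsection{The dichotomy}

We write $D=\Theta\cE$, where $\Theta^i{}_a=\ve^2t^{-1}\sqrt{\det h}\,fe^i_a$. Initially $\Theta=f\bar e/\det\bar e$, which is bounded in $C^1$ and has a bounded inverse. Direct differentiation gives
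\[
\Theta'=-\Theta L,\qquad D'=\Theta\cR_\cE,
\]
where $\cR_\cE$ is the $\cE$-component of $\cR$. The transpose of $P(s,\tau)=\Theta(s)^{-1}\Theta(\tau)$ is the propagator of $-L$. By (\ref{rates}) and (\ref{rem}),
\begin{equation}
|P(s,\tau)|\le C_2e^{\delta(\tau-s)},\qquad\int_s^\infty|P(s,r)\cR_\cE(r)|\,dr\le C\ve e^{-\sigma s}.\label{P}
\end{equation}
Taking $s=0$, we see that $D$ converges uniformly to a limit $Q$ with $|Q-D_0|\le C\ve$. The Gauss law $\partial_iD^i=0$ passes to the limit. This proves Theorem 1(ii), and shows that $Z$ is empty under (H2). For general $s$, we obtain
\begin{equation}
\cE(s)=\Theta(s)^{-1}Q+O(\ve e^{-\sigma s}).\label{EQ}
\end{equation}

Now fix $x$. By (\ref{rem}), the limit set of $U(\cdot,x)$ is a compact subset of $\mathcal O\cap\{\mathcal C=0\}$ which is invariant under (\ref{ode}). There are two cases.

Suppose that it contains a point with $\cE\neq0$. By Lemma 1, it contains a point of the sphere $\{U_n\}$, and so $U$ converges to some $U_n$. Then $Q(x)\ne0$, since otherwise (\ref{EQ}) would give $\cE\to0$.

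Otherwise $\cE\to0$, and by Lemma 1 the limit set contains $\Ui$. This point is a linear sink for the equations of $(k,\Pi,u)$, in which $\cE$ and $\cR$ are forcing terms that tend to zero. Hence $U\to\Ui$. Then $L\to\mu\mathbf 1$, so $\Theta\to0$ and $Q(x)=0$.

We pass to arbitrary observers. A causal curve obeys $dx^i/d\tau=v^a\se^i_a$ with $|v|\le1$. It therefore converges to a point $x$, and $|x(\tau)-x|\le C\ve e^{-(\nu+\sigma)\tau}$. By the bound on $\partial U$,
\[
|U(\tau,x(\tau))-U(\tau,x)|\le C\ve e^{-\sigma\tau}.
\]
This proves Theorem 1(iii).

Along a causal geodesic with affine parameter $s$, the energy $P^0=dt/ds$ obeys $d\log P^0/d\tau=-k(v,v)$. Both possible limits of $k$ are positive definite, so $P^0$ is bounded and $s\to\infty$. The region is thus future complete, and it is the whole future of the initial slice in the maximal development. This completes Theorem 1(i).

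\subsection{A differentiable equation for the isotropic points}

We now assume (H1). To count the zeros of $Q$ we need one derivative. The bound (\ref{rem}) does not provide it directly, because $\partial\cR$ may grow. We compensate by using the decay of $\Theta$ near the saddle, and we discard the contribution from later times.

Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. With $\eta_1=\eta/(4C_2)$, we define
\begin{equation}
\chi=\chi_0\big(\eta_1^{-2}e^{2\delta\tau}|\cE|^2\big),\qquad G=D_0+\int_0^\infty\chi\,D'\,d\tau .\label{G}
\end{equation}

Suppose that $(\tau,x,c)$ lies in the support of $\chi$, so that $|\cE(\tau)|\le2\eta_1e^{-\delta\tau}$. For $s\le\tau$, we have
\[
\cE(s)=P(s,\tau)\cE(\tau)-\int_s^\tau P(s,r)\cR_\cE(r)\,dr .
\]
By (\ref{P}), $|\cE(s)|\le2C_2\eta_1+C\ve\le\eta$. The last column of (\ref{rates}) therefore applies on all of $[0,\tau]$, and gives $|P(s,r)|\le Ce^{(\delta-\mu)(r-s)}$ for $s\le r\le\tau$. We insert this in
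\[
\partial\Theta(\tau)=\partial\Theta(0)\,P(0,\tau)-\int_0^\tau\Theta(s)\,\partial L(s)\,P(s,\tau)\,ds .
\]
On the support of $\chi$, we then have
\[
|\Theta|\le Ce^{(\delta-\mu)\tau},\qquad|\partial\Theta|\le Ce^{(\nu-\mu)\tau},\qquad|\partial\chi|\le Ce^{\nu\tau}.
\]
Together with (\ref{rem}), these bounds give
\begin{equation}
\|\chi D'\|_{C^1}\le C\ve\,e^{(\nu+\delta-\mu-\sigma)\tau}=C\ve\,e^{-4\delta\tau}.\label{dom}
\end{equation}
Hence $G\in C^1$ and $\|G-D_0\|_{C^1}\le C\ve$. The integrand of (\ref{G}) depends continuously on the data on bounded time intervals. By (\ref{dom}), so does $G$ in $C^1$.

It remains to compare the zero sets. If $Q(x)=0$, then (\ref{EQ}) gives $\chi\equiv1$ for small $\ve$, and so $G(x)=Q(x)=0$. If $Q(x)\ne0$, then $|\cE|$ has a positive limit. Let $\tau_1\ge0$ be the first time at which $|\cE|\ge\eta_1e^{-\delta\tau}$. By (\ref{P}),
\[
\Theta(\tau_1)^{-1}G(x)=\cE(\tau_1)+\int_{\tau_1}^\infty\chi\,P(\tau_1,r)\cR_\cE(r)\,dr=\cE(\tau_1)+O(\ve e^{-\sigma\tau_1})\ne0 .
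\]
This completes the proof of Theorem 1. Note that (\ref{G}) is independent of the frame, and that it defines a vector density.

\section{Generic Anisotropic Inflation: Symmetry breaking without homogeneity}

We now prove Theorem 2. The field equations are invariant under
\[
(g,\phi,F)\mapsto\big(s^{-2}g,\ \phi+\tfrac2\lambda\log s,\ s^{-1-2\rho/\lambda}F\big).
\]
Let the isotropic solution have $h=t^{2p}h_0$, with $h_0$ constant. This scaling turns its slice $t=s$ into a datum $d_\ve$ at $t=1$, with $U=\Ui$, $h=\ve^{-2}h_0$ and $\ve=s^{-\kappa}$. We first work near $d_\ve$, with data on which $\phi$ is constant and equal to its value in $d_\ve$.

\subsection{Adding electric flux}

To apply Sard's theorem, we must vary the electric field while keeping the constraints. This is delicate in general, because the flat torus has Killing vectors. The following construction works whether or not Killing vectors are present.

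Since $f$ is constant on the slice and $F$ is exact, we can write $fF_{ij}=\nabla_i\mathcal A_j-\nabla_j\mathcal A_i$ with $\mathcal A$ coexact. Let $\omega$ be a harmonic one-form of $h$. We keep $h$, $\phi$ and $B$, and replace
\begin{equation}
E\mapsto E+\omega,\qquad K\mapsto K+S,\qquad S_{ij}=\omega_i\mathcal A_j+\mathcal A_i\omega_j-\tfrac12(\omega\cdot\mathcal A)h_{ij}.\label{shift}
\end{equation}
The Gauss law is preserved. Using $d\omega=0$ and ${\rm div}\,\omega={\rm div}\,\mathcal A=0$, we find
\[
\nabla^i\big(S_{ij}-h_{ij}\trc S\big)=\nabla^i\big(\omega_i\mathcal A_j+\mathcal A_i\omega_j-h_{ij}\,\omega\cdot\mathcal A\big)=f\,\omega^iF_{ij}.
\]
So (\ref{mom}) is preserved too. Since $\psi=0$, the velocity $\dot\phi$ does not appear in (\ref{mom}). We determine it algebraically from (\ref{ham}), taking the negative root.

Let $\omega^1,\omega^2,\omega^3$ be the harmonic forms of $h$ which are cohomologous to a constant orthonormal coframe of $\ve^{-2}h_0$. We take
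\[
\omega=\frac1{2\lambda}\sum_j\omega^j\sin c_j .
\]
This attaches to each datum $d$ near $d_\ve$ a family $d(c)$ with $d(0)=d$. The family depends continuously on $d$.

For $d=d_\ve$, we have $\mathcal A=0$ and $\dot\phi^2=4/\lambda^2-|\omega|^2\geq3/\lambda^2$. In this case $U$, $\bar e$ and $D_0$ are independent of $x$ and $\ve$, and $\partial_cD_0$ is invertible for $|c|\le1$. We choose $M,N,M_1$ so that this family, and the two families in section 6.3, obey (\ref{data}) strictly. Next we fix $\ve\le\ve_0$ so small that the error $C\ve$ in Theorem 1(iv) cannot spoil the invertibility. Finally, we choose a small neighborhood $\mathcal V$ of $d_\ve$ among the data with this value of $\phi$.

For every $d\in\mathcal V$, Theorem 1 then applies to the family $d(c)$, and $\partial_cG$ is invertible for $|c|\le1$.

\subsection{Finiteness of the isotropic set}

Call a datum \emph{regular} if $\partial_xG$ is invertible at every zero of $G$. A regular datum has finitely many zeros, each of index $\pm1$. The indices sum to $\chi(\mathbb T^3)=0$, so their number is even. Regularity is an open condition, by the continuity of $G$ in $C^1$.

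To prove density, take any $d\in\mathcal V$. The set $\{(x,c):G=0,\ |c|<1\}$ is either empty or a three-dimensional $C^1$ manifold. Its projection to $c$ is a $C^1$ map between manifolds of equal dimension, to which Sard's theorem applies. Almost every $c$ is therefore a regular value. For such $c$, the matrix $\partial_xG$ is invertible at every zero, so $d(c)$ is regular. Letting $c\to0$, we see that regular data are dense in $\mathcal V$.

We now return to $d_{\rm iso}$. On the isotropic solution, $\dot\phi\ne0$. By continuous dependence, the development of any $d$ near $d_{\rm iso}$ contains a spacelike level set of $\phi$ near the slice $t=s$. After scaling, it carries a datum $\mathcal Td\in\mathcal V$ which depends continuously on $d$. This defines $\mathcal U$ and proves Theorem 2(i).

The set of $d\in\mathcal U$ for which $\mathcal Td$ is regular is open. It is also dense. Indeed, evolve the regular data $(\mathcal Td)(c)$ backward to the original slice. As $c\to0$, this gives data tending to $d$, whose images under $\mathcal T$ agree with $(\mathcal Td)(c)$ up to diffeomorphisms. Regularity is invariant under diffeomorphisms. This proves Theorem 2(ii).

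\subsection{Isotropic cores}

Keep $h,K,\phi$ as in $d_\ve$ and $B=0$. Give the electric field the coordinate components
\begin{equation}
E^i=\ve\,r\sin c_1\,\big(\sin x^2,\ \sin x^3,\ \sin x^1\big).\label{ex}
\end{equation}
Here $r>0$ is a fixed number, small enough that (\ref{ham}) can be solved for $\dot\phi<0$. All constraints hold.

At $c_1=0$ we have $G=D_0=0$. The $C^1$ bound in Theorem 1(iv) therefore gives $|G-D_0|\le C\ve|c_1|$. The field (\ref{ex}) has eight nondegenerate zeros. If $\ve$ was fixed small enough, then for every $0<|c_1|\le1$ the field $G$ has degree $\pm1$ on a small sphere around each of them. This persists under perturbations of the data, so $Z$ has at least eight points on an open set.

For the second family, replace the bracket in (\ref{ex}) by a constant unit vector. The same estimate shows that $G$ has no zero, which is again an open condition. Letting $c_1\to0$ and evolving backward proves Theorem 2(iii).

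Around a point $x\in Z$, the bound on $\partial U$ shows that $U\to\Ui$ uniformly on the comoving ball of radius $t^{-\nu}$. The horizon of an observer ending at $x$ has comoving radius $O(t^{-\nu-\sigma})$. Thus the isotropic core shrinks to a point in comoving coordinates, yet it remains larger than the horizon.

The same example shows that the condition $\mu<\kappa$ is sharp for the estimate (\ref{decay}). Fix $c_1=1$ and let $\ve\to0$. By continuous dependence for (\ref{sym}), $U$ converges in $C^1$, on bounded time intervals, to the pointwise solution of (\ref{ode}). At $x=0$ that solution is $\Ui$, with $\partial_x\cE\propto t^\mu$, while $\se/\ve$ tends to $t^{-\kappa}\bar e$. Hence, at $x=0$ and each fixed $t$,
\[
\ve^{-1}\big|\se^i_a\partial_i\cE\big|\ \longrightarrow\ {\rm const}\cdot t^{\mu-\kappa},
\]
with a nonzero constant. For $\mu\ge\kappa$, no bound of the form (\ref{decay}) with $\sigma>0$ can therefore hold for all data (\ref{data}).

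\section{Conclusion}

We have followed the instability of isotropic power-law inflation to its end, in the nonlinear theory and without symmetry. For $4<\lambda^2+2\rho\lambda<6-\lambda^2$, all nearby universes are future complete. Each observer sees anisotropic inflation unless the asymptotic electric flux density vanishes at its endpoint. For an open and dense set of data, this happens at only finitely many points, and for some open sets it does happen. The spontaneous breaking of rotational symmetry seen in the homogeneous phase portrait of~\cite{Soda} is therefore generic, and it can leave isotropic point defects behind.

For $\lambda^2+2\rho\lambda\ge6-\lambda^2$, which includes the example $\lambda=0.1$, $\rho=50$ of~\cite{Soda}, our results cover only long-wavelength data whose electric field has no zero. In that range the gradients at a zero need not decay in Hubble units, and we have not determined the fate of the cores. Our analysis is also classical, so the effect of quantum fluctuations on the cores remains to be studied.

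\section*{References}
\begin{thebibliography}{99}
\bibitem{Wald} Wald R M 1983 {\it Phys. Rev.} D {\bf 28} 2118
\bibitem{Ringstrom} Ringstr\"om H 2009 Power law inflation {\it Commun. Math. Phys.} {\bf 290} 155
\bibitem{Luo} Luo X and Isenberg J, Power law inflation with electromagnetism, arXiv:1210.7566
\bibitem{WKS} Watanabe M, Kanno S and Soda J 2009 {\it Phys. Rev. Lett.} {\bf 102} 191302
\bibitem{KSW} Kanno S, Soda J and Watanabe M, Anisotropic power-law inflation, arXiv:1010.5307
\bibitem{Soda} Soda J, Anisotropic power-law inflation: a counter example to the cosmic no-hair conjecture, arXiv:1410.8643
\bibitem{HMT} Hervik S, Mota D F and Thorsrud M, Inflation with stable anisotropic hair: is it cosmologically viable?, arXiv:1109.3456
\bibitem{review} Maleknejad A, Sheikh-Jabbari M M and Soda J, Gauge fields and inflation, arXiv:1212.2921
\bibitem{Linde} Linde A 1994 {\it Phys. Lett.} B {\bf 327} 208; Vilenkin A 1994 {\it Phys. Rev. Lett.} {\bf 72} 3137
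\bibitem{SB} Salopek D S and Bond J R 1990 {\it Phys. Rev.} D {\bf 42} 3936
\bibitem{TU} Tanaka T and Urakawa Y, Anisotropic separate universe and Weinberg's adiabatic mode, arXiv:2101.05707
\bibitem{FS} Fournodavlos G and Smulevici J, The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary, arXiv:2006.01498
\bibitem{HU} Heinzle J M and Uggla C, Monotonic functions in Bianchi models: why they exist and how to find them, arXiv:0907.0653
\bibitem{Fenichel} Fenichel N 1971 {\it Indiana Univ. Math. J.} {\bf 21} 193
\bibitem{RS} Rodnianski I and Speck J 2022 On the nature of Hawking's incompleteness for the Einstein-vacuum equations: the regime of moderately spatially anisotropic initial data {\it J. Eur. Math. Soc.} {\bf 24} 167
\bibitem{Taylor} Taylor M E 2011 {\it Partial Differential Equations III: Nonlinear Equations} 2nd edn (New York: Springer) chapters 13 and 16
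\bibitem{CB} Choquet-Bruhat Y 2009 {\it General Relativity and the Einstein Equations} (Oxford: Oxford University Press)
\end{thebibliography}

\end{document}
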